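\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EN}{\mathscr E}
\newcommand{\U}{\mathscr U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dive}{div}

\title[A short proof of a symmetry theorem]{A short proof of a symmetry theorem\\ in the calculus of variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savin and Valdinoci proved that a stable solution for an energy
$$\int F(\nabla u,u,x)\,dx$$
is one-dimensional in the directions of translation invariance, provided that a weighted Dirichlet integral has quadratic growth. We give a short proof in which convexity and Fubini's theorem take the place of elliptic theory. No differentiability of $F$ in $u$ or $x$ is needed.
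\end{abstract}

\maketitle

\section{Introduction}

This note concerns the symmetry of stable solutions for energies
\begin{equation}\label{energy}
\int_\Omega F(\nabla u,u,x)\,dx ,
\end{equation}
where $\Omega\subseteq\R^n$ and $F$ are invariant under the translations of a subspace~$V$. The main theorem of Savin and Valdinoci \cite[Theorem 2.11]{SV} says that if $u$ is stable under piecewise Lipschitz deformations along $V$, and
$$\int_{\Omega\cap B_R}|F_{pp}(\nabla u,u,x)|\,|\nabla u|^2\,dx\le CR^2$$
for large $R$, then $u$ is one-dimensional on every plane parallel to $V$. We give a simpler proof of this theorem, under weaker regularity assumptions (Theorem~\ref{main}).

For specific equations, such results are usually derived from the linearized equation. One applies either a Liouville theorem to a ratio of two of its solutions \cite{BCN,GG,AC}, or a geometric Poincar\'e inequality \cite{SZ,FSV,ScV}. These arguments are not directly available for \eqref{energy}, since $F$ may be singular on $\partial\Omega$ and where the derivatives of $u$ along $V$ vanish.

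The proof in \cite{SV}, which grew out of \cite{SV2} and was adapted to systems in \cite{BD}, has a global part and a local part. The global part shows that a translation of $u$ can be cut off at infinity at little cost. The local part lowers the energy of the maximum of two translates. It uses the De Giorgi--Nash--Moser and Schauder estimates, the Hopf lemma for the linearized equation, an expansion of the energy to second order, and a blow-up construction that rounds a corner. We keep the global part and replace all of the local part by one elementary inequality.

The idea is the following. Near a point where $\partial_eu>0$, with $e\in V$, the graphs of the translates $u(x+ce)$ form a foliation. Any nearby function can be written as $v(x)=u(x+a(x)e)$. Up to boundary terms, its energy is the integral of the Weierstrass excess, which behaves like $|\nabla a|^2$. Take the maximum of $v$ and the leaf with parameter $c$, and push this leaf by a bump $s\zeta$. This costs $O(s^2)$ and erases the excess of $v$ in the strip $\{c<a\le c+s\zeta\}$. After averaging in $c$, the saving is \emph{linear} in $s$. If $v$ is itself a translate of $u$, stability then forces its excess to be negligible, which means that the level sets of $u$ in the planes parallel to $V$ are flat.

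Several ingredients are borrowed. The comparison with maxima and minima of cut-off translates, Lemma~\ref{far}, and the final connectedness argument come from \cite{SV,SV2}; see \cite{CSV} for a quantitative version of the method and \cite{P} for an earlier use of two opposite cut-off symmetries. Lemma~\ref{weier} is the classical formula of Weierstrass and Hilbert for the field of translates, a field used in \cite{AAC} to prove the minimality of monotone solutions (see also \cite{CEF}). The step that we have not seen elsewhere is Lemma~\ref{cut}.

We state the results in Section~\ref{s:results}. Section~\ref{s:local} contains the local inequality and Section~\ref{s:far} the estimate at infinity. The main theorem is proved in Section~\ref{s:main}. In Section~\ref{s:mono} we recover the two monotonicity theorems of \cite{SV}, and in Section~\ref{s:remarks} we justify two remarks.

\section{Main results}\label{s:results}

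Let $V$ be the span of $e_k,\dots,e_n$ and let $\Omega=\U\times V$, with $\U\subseteq\R^{k-1}$ open. We write $y=(x_1,\dots,x_{k-1})$, and we denote by $\bar p$ and $\bar\nabla u$ the projections of $p$ and $\nabla u$ on $V$. The integrand $F=F(p,z,y)$ is continuous in $\R^n\times\R\times\U$ and convex in $p$. We assume that, for each $(z,y)$,
\begin{equation}\label{H1}
F\text{ is $C^2$ in $p$ and }F_{pp}>0\quad\text{on }\{\bar p\ne0\},
\end{equation}
and that, with one constant $C$,
\begin{equation}\label{H2}
|F_{pp}(p+q,z,y)|\le C\,|F_{pp}(p,z,y)|\quad\text{if }\bar p\neq0,\ |q|\le|\bar p|/2 .
\end{equation}
For $p,q$ as in \eqref{H2}, Taylor's formula gives (we omit $z$ and $y$)
\begin{equation}\label{taylor}
0\le F(p+q)-F(p)-F_p(p)\cdot q\le C\,|F_{pp}(p)|\,|q|^2 .
\end{equation}
Also, $F_p$ is continuous in $(p,z,y)$ on $\{\bar p\ne0\}$, because pointwise convergence of differentiable convex functions on an open convex set implies locally uniform convergence of their gradients \cite[Theorem 25.7]{R}.

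For a locally Lipschitz function $w$ we set
$$F[w]:=F(\nabla w,w,y),\qquad \EN_R(w):=\int_{\Omega\cap B_R}F[w]\,dx .$$
The next two definitions are those of \cite{SV}.

\begin{definition}
A \emph{deformation} of $u$ in $B_R$ is a function $u(x+\Psi(x))$, where $\Psi:\R^n\to V$ is Lipschitz, has compact support in $B_R$, and satisfies $\sum_{i,j\ge k}\|\partial_j\Psi_i\|_\infty^2<1$. The class $D^t_R(u)$ consists of the locally Lipschitz functions that agree, at each point, with one of finitely many deformations having $\|\Psi\|_{C^{0,1}}\le t$.
\end{definition}

Note that $D^t_R(u)$ is closed under taking the maximum or the minimum of two functions.

\begin{definition}\label{d:stable}
We call $u$ \emph{$\{e_k,\dots,e_n\}$-stable}, or just \emph{stable}, if for every $R$ the energy $\EN_R(u)$ is finite and
$$\omega_R(t):=\sup_{w\in D^t_R(u)}\big(\EN_R(u)-\EN_R(w)\big)=o(t^2)\quad\text{as }t\to0 .$$
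When $k=n$ and $\omega_R\equiv0$ for all $R$, we call $u$ an \emph{$e_n$-minimizer}. It is understood that the energies of the competitors are defined in $(-\infty,+\infty]$.
\end{definition}

Let $W:=|F_{pp}(\nabla u,u,y)|\,|\bar\nabla u|^2$, with $W:=0$ where $\bar\nabla u=0$. Our growth condition, which follows from the one in the Introduction, is
\begin{equation}\label{growth}
\int_{\Omega\cap B_R}W\,dx\le CR^2\quad\text{for all large }R .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{H2}, and let $F_{pp}$ be continuous in $(p,z,y)$ on $\{\bar p\ne0\}$. If $u\in C^1(\Omega)$ is $\{e_k,\dots,e_n\}$-stable and satisfies \eqref{growth}, then $u(y,\cdot)$ is one-dimensional in $V$ for every $y\in\U$.
\end{theorem}

In \cite[Theorem 2.11]{SV}, $F$ is of class $C^3$ on $\{\bar p\ne0\}$. Here one may take, for instance, $F=|p|^2+G(z)$ with $G$ merely continuous, in which case there is no linearized equation.

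The same inequality yields the monotonicity theorem for minimizers \cite[Theorem 2.5]{SV}.

\begin{theorem}\label{mono}
Let $k=n$ and assume \eqref{H1} and \eqref{H2}. If $u\in C^1(\Omega)$ is an $e_n$-minimizer satisfying \eqref{growth}, then $u$ is monotone on every line parallel to $e_n$.
\end{theorem}

For completeness we also give a brief proof of \cite[Theorem 2.10]{SV}. There $u$ is \emph{$\{e_n,e_{n+1}\}$-stable}: Definition~\ref{d:stable} holds, with $k=n$, for all the competitors $w+\varphi$, where $w\in D^t_R(u)$, $\varphi$ has compact support in $\Omega\cap B_R$, and $\|\varphi\|_{C^{0,1}}\le t$. As in \cite{SV}, this result uses elliptic theory at the points where $\partial_nu=0$. It plays no role in the proofs of the other two.

\begin{theorem}\label{vertical}
Let $k=n$, let $\U$ be connected, and let $F\in C^3$ satisfy \eqref{H2} and $F_{pp}>0$ everywhere. If $u$ is locally Lipschitz, $\{e_n,e_{n+1}\}$-stable, and satisfies \eqref{growth}, then $\partial_nu$ does not change sign in $\Omega$.
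\end{theorem}

\begin{remark}\label{r:reading}
In \cite{SV}, conditions \eqref{H1} and \eqref{H2} are written out only for $k=n$, where $|\bar p|=|p_n|$. The proof of \cite[Theorem 2.11]{SV} uses them after an arbitrary rotation of $V$, which amounts to the form given above. This is the right reading: if $k<n$ and \eqref{H2} is required only for $|q|\le|p_n|/2$, the theorem is false. An example is given in Section~\ref{s:remarks}.
\end{remark}

\begin{remark}\label{r:log}
In \eqref{growth} one may replace $CR^2$ by any positive function $A(R)$ with $\sum_j4^j/A(2^j)=\infty$. This includes the logarithmic corrections of \cite[Remark 2.13]{SV}.
\end{remark}

\section{Local perturbations}\label{s:local}

In this section \eqref{H1}, \eqref{H2} and \eqref{growth} hold, and $u\in C^1(\Omega)$ is stable. Fix a unit vector $e\in V$ and a ball $N=B_{3r}(x_0)\Subset\Omega$ such that $\partial_eu>0$ in $\overline N$. Fix also a ball $B\subseteq B_r(x_0)$ centered at $x_0$, and $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ near $x_0$. Set $s_0:=(2n\|\nabla\zeta\|_\infty)^{-1}$. Constants $C$ depend only on these choices and on $F$ and $u$.

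Let $a$ be a Lipschitz function on $B$, or on $N$, such that $X:=x+a(x)e$ stays in $N$. We put
$$u^a(x):=u(X),\qquad\text{so that}\qquad \nabla u^a(x)=\nabla u(X)+\partial_eu(X)\,\nabla a(x).$$
The function $f:=F[u]$ and the field $P:=\partial_eu\;F_p(\nabla u,u,y)$ are continuous in $\overline N$. The \emph{excess} of $a$ is
\begin{equation}\label{excess}
\Exc[a]:=F[u^a]-f(X)-P(X)\cdot\nabla a .
\end{equation}
This is the middle term of \eqref{taylor}, with $p=\nabla u(X)$ and $q=\partial_eu(X)\nabla a$. By convexity and \eqref{H1}, $\Exc[a]\ge0$, with equality exactly where $\nabla a=0$. If $|\nabla a|\le1/2$, then \eqref{taylor} gives $\Exc[a]\le C\,W(X)|\nabla a|^2$, and the map $x\mapsto X$ is injective with Jacobian at least $1/2$. Since $W\in L^1(N)$,
\begin{equation}\label{cost}
\int\Exc[a]\,dx\le C\|\nabla a\|_\infty^2\qquad\text{if }\|\nabla a\|_\infty\le1/2 .
\end{equation}

The first lemma says that energy and excess differ by a null Lagrangian.

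\begin{lemma}\label{weier}
If $a_1,a_2:B\to[-2r,2r]$ are Lipschitz and agree outside a compact subset of $B$, then
$$\int_B\big(F[u^{a_1}]-F[u^{a_2}]\big)\,dx=\int_B\big(\Exc[a_1]-\Exc[a_2]\big)\,dx .$$
\end{lemma}

\begin{proof}
Take $a=s\varphi$, with $\varphi\in C_c^\infty(N)$ and $|s|$ small. A change of variables gives $\int_Nf(X)(1+s\,\partial_e\varphi)\,dx=\int_Nf\,dx$. Hence, by \eqref{excess} and \eqref{cost},
$$\int_N\big(F[u^{s\varphi}]-F[u]\big)\,dx=s\int_N\big(P(X)\cdot\nabla\varphi-f(X)\,\partial_e\varphi\big)\,dx+O(s^2).$$
By stability the left side is at least $-o(s^2)$, for both signs of $s$. Therefore $\dive P=\partial_ef$ in $N$, in the sense of distributions. It follows that, for any Lipschitz $a:B\to[-2r,2r]$,
$$\dive\int_0^{a(x)}P(x+\tau e)\,d\tau=P(X)\cdot\nabla a+f(X)-f(x)$$
as distributions in $B$. Indeed, this is the chain rule if $P$ and $f$ are smooth, and the general case follows by mollifying them. The right side equals $F[u^a]-\Exc[a]-f$. For $a=a_1$ and $a=a_2$, the fields on the left agree outside a compact subset of $B$, and the lemma follows.
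\end{proof}

The second lemma is the key step. A constant $c$ stands for the constant function, so $u^c(x)=u(x+ce)$.

\begin{lemma}\label{cut}
Let $0<s\le h\le r$ with $s\le s_0$, and let $a:B\to[-h,h]$ be Lipschitz. Then there is $c\in[-2h,h]$ such that
$$\int_B\Big(F\big[\max\{u^a,u^{c+s\zeta}\}\big]-F\big[\max\{u^a,u^c\}\big]\Big)dx\le Cs^2-\frac{s}{3h}\int_B\zeta\Exc[a]\,dx .$$
\end{lemma}

\begin{proof}
Since $\partial_eu>0$ in $N$, the two maxima are $u^{a_1}$ and $u^{a_2}$, with $a_1=\max\{a,c+s\zeta\}$ and $a_2=\max\{a,c\}$. Let $S_c:=\{c<a\le c+s\zeta\}$. Where $a>c+s\zeta$ we have $a_1=a_2$. Elsewhere $a_1=c+s\zeta$, while $a_2=a$ in $S_c$. As the excess is nonnegative,
$$\Exc[a_1]-\Exc[a_2]\le\Exc[c+s\zeta]-\chi_{S_c}\Exc[a]\qquad\text{a.e. in }B .$$
By Lemma~\ref{weier} and \eqref{cost}, the left side of the claimed inequality is at most $Cs^2-\int_{S_c}\Exc[a]\,dx$.

A point $x$ lies in $S_c$ exactly when $c\in[a(x)-s\zeta(x),a(x))$. This interval has length $s\zeta(x)$ and is contained in $[-2h,h]$. By Fubini's theorem,
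$$\int_{-2h}^{h}\int_{S_c}\Exc[a]\,dx\,dc=s\int_B\zeta\Exc[a]\,dx .$$
We choose $c$ for which the inner integral is at least its mean value.
\end{proof}

\section{Perturbations at infinity}\label{s:far}

The following is the estimate of \cite[Section 5]{SV}; we include its proof. Here $u$ need only be locally Lipschitz.

\begin{lemma}\label{far}
Assume \eqref{H1}, \eqref{H2} and \eqref{growth}, and let $u$ be stable. For every $\eps>0$ and every large $\rho$ there is $R$ with the following property. For each $b\in V$ with $|b|\le\rho/4$ there is a Lipschitz function $\psi_b:\R^n\to[0,1]$, with compact support in $B_R$, such that $\psi_b=1$ in $B_{\rho/2}$, $|\nabla\psi_b|\le2/\rho$, and the functions $v_b(x):=u(x+\psi_b(x)b)$ satisfy
\begin{equation}\label{cheap}
\EN_R(v_b)+\EN_R(v_{-b})\le2\EN_R(u)+\eps|b|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_j$ be $1$ in $B_{2^j\rho}$, $0$ outside $B_{2^{j+1}\rho}$, and affine in $|x|$ in between. Put $\eta:=\frac1m\sum_{j=0}^{m-1}\eta_j$ and $R:=2^{m+1}\rho$. The gradients of the $\eta_j$ live on disjoint annuli, so $|\nabla\eta|\le1/\rho$ and, by \eqref{growth},
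\begin{equation}\label{capacity}
\int_\Omega W|\nabla\eta|^2\,dx\le C/m .
\end{equation}
The map $\Phi_b(x):=x-\eta(x)b$ is bi-Lipschitz, preserves $y$, and is the identity outside the support of $\eta$. The function $\psi_b:=\eta\circ\Phi_b^{-1}$ has the stated properties, and $v_b=u\circ\Phi_b^{-1}$. Changing variables, we find
$$\EN_R(v_{\pm b})=\int_{\Omega\cap B_R}J_\pm\,F(\nabla u+q_\pm,u,y)\,dx,$$
where
$$J_\pm:=1\mp b\cdot\nabla\eta,\qquad q_\pm:=\pm\,\frac{b\cdot\nabla u}{J_\pm}\,\nabla\eta .$$
We have $J_++J_-=2$, $J_+q_++J_-q_-=0$ and $|q_\pm|\le\frac43|b||\nabla\eta||\bar\nabla u|\le\frac13|\bar\nabla u|$. So the linear terms in \eqref{taylor} cancel, and
$$0\le\sum_\pm J_\pm\,F(\nabla u+q_\pm,u,y)-2F[u]\le C|b|^2\,W|\nabla\eta|^2 .$$
This also holds where $\bar\nabla u=0$, since $q_\pm=0$ there. We integrate and take $m$ large in \eqref{capacity}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

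We first combine Lemmas \ref{cut} and \ref{far} to bound the excess of a translate.

\begin{proposition}\label{key}
In the setting of Section~\ref{s:local}, for any $\eps,L>0$ there is $R$ such that the following holds. Let $s,h,a$ be as in Lemma~\ref{cut}, and suppose that $u^a(x)=u(x+b)$ in $B$, for some $b\in V$ with $|b|\le L$. Then
\begin{equation}\label{keyineq}
\frac s{3h}\int_B\zeta\Exc[a]\,dx\le Cs^2+\eps\big(|b|^2+4h^2\big)+4\,\omega_R\big(C(|b|+h)\big),
\end{equation}
where $C$ does not depend on $\eps$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{far} with $N\subset B_{\rho/2}$ and $\rho$ large compared with $L+r$, and take $c$ from Lemma~\ref{cut}. Consider
$$v:=v_b,\qquad w:=v_{ce},\qquad \tilde w(x):=u\big(x+(c\,\psi_{ce}(x)+s\zeta(x))\,e\big).$$
Since $\rho$ is large and $s\le s_0$, these functions, as well as $v_{-b}$ and $v_{-ce}$, are deformations of $u$ in $D_R^{C(|b|+h)}(u)$. In $B$ we have $v=u^a$, $w=u^c$ and $\tilde w=u^{c+s\zeta}$, and outside $B$ we have $\tilde w=w$. The identity
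\begin{equation}\label{lattice}
\EN_R(\max\{v,w\})+\EN_R(\min\{v,w\})=\EN_R(v)+\EN_R(w),
\end{equation}
whose terms are finite by \eqref{cheap}, and Lemma~\ref{cut} give
\begin{multline*}
\EN_R(\max\{v,\tilde w\})+\EN_R(\min\{v,w\})\\
\le\EN_R(v_b)+\EN_R(v_{ce})+Cs^2-\frac s{3h}\int_B\zeta\Exc[a]\,dx .
\end{multline*}
Add $\EN_R(v_{-b})+\EN_R(v_{-ce})$ to both sides. Each of the four energies on the left is at least $\EN_R(u)-\omega_R(C(|b|+h))$. By \eqref{cheap}, the four on the right add up to at most $4\EN_R(u)+\eps(|b|^2+c^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the direction of $\bar\nabla u$ is locally constant in $\{\bar\nabla u\ne0\}$.}
Let $\bar\nabla u(x_0)\ne0$, let $e$ be its direction, and choose $N,B,\zeta$ as in Section~\ref{s:local}. Fix a unit vector $\xi\in V$ and put $M:=\sup_N|\nabla u|/\inf_N\partial_eu\ge1$. For small $t>0$, the equation
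$$u(x+t\xi)=u(x+a_t(x)e)$$
defines a $C^1$ function $a_t:B\to[-Mt,Mt]$. By the mean value theorem, and by differentiating the equation, we get, uniformly in $B$ as $t\to0$,
$$\frac{a_t}t\to\frac{\partial_\xi u}{\partial_eu},\qquad
\nabla a_t=\frac{\nabla u(x+t\xi)-\nabla u(x+a_te)}{\partial_eu(x+a_te)}\to0 .$$
As $F_{pp}$ is continuous and positive on $\{\bar p\ne0\}$, it follows that $\Exc[a_t]\ge\lambda|\nabla a_t|^2$ for small $t$, with a fixed $\lambda>0$.

Given $\eps\in(0,1)$, use \eqref{keyineq} with $L=1$, $b=t\xi$, $h=Mt$ and $s=\sqrt\eps\,t$. The radius $R$ does not depend on $t$, so the right side is at most $C\eps t^2+o(t^2)$. Thus
$$\limsup_{t\to0}\int_B\zeta\,|\nabla(a_t/t)|^2\,dx\le C\sqrt\eps .$$
Since $\eps$ is arbitrary, $\nabla(a_t/t)\to0$ in $L^2$ on a ball around $x_0$ in which $\zeta=1$. Hence $\partial_\xi u/\partial_eu$ is constant in this ball, for every $\xi$.

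\emph{Step 2: conclusion.} Fix $y$ and regard $u$ as a function on $V$. Let $\bar\nabla u(x_0)\ne0$, and let $H\subset V$ be the hyperplane through $x_0$ orthogonal to this vector. The set
$$\{x\in H:\ \bar\nabla u(x)=\bar\nabla u(x_0)\}$$
is closed. It is also open in $H$, because by Step 1, near each of its points, $u$ depends only on $x\cdot\bar\nabla u(x_0)$. So $\bar\nabla u$ is constant on $H$. If two nonzero values of $\bar\nabla u$ were not parallel, the corresponding hyperplanes would meet, and $\bar\nabla u$ would take both values at one point. Hence all values of $\bar\nabla u$ lie on one line through the origin, and $u(y,\cdot)$ is one-dimensional.
\end{proof}

\section{Proofs of Theorems \ref{mono} and \ref{vertical}}\label{s:mono}

\begin{proof}[Proof of Theorem \ref{mono}]
Suppose that $\partial_nu(x_0)\ne0$ and $u(x_0+b)=u(x_0)$, with $b$ parallel to $e_n$. Choose $e=\pm e_n$ with $\partial_eu(x_0)>0$. By the implicit function theorem, $u(x+b)=u^a(x)$ in a small ball $B$ around $x_0$, where $a\in C^1(\overline B)$, $a(x_0)=0$ and $|a|\le r$. We use \eqref{keyineq} with $h=r$ and $\omega_R\equiv0$. Letting $\eps\to0$, dividing by $s$, and letting $s\to0$, we obtain $\int_B\zeta\Exc[a]\,dx=0$. So $\nabla a(x_0)=0$, that is, $\nabla u(x_0+b)=\nabla u(x_0)$.

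Now let $g$ be the restriction of $u$ to a line parallel to $e_n$, and let $g'(t_0)\ne0$. Then $g$ cannot take the value $g(t_0)$ again: at the nearest such point, $g'$ would vanish or have the opposite sign, while we have just shown that it equals $g'(t_0)$. Hence $(g(t)-g(t_0))/(t-t_0)$ has the sign of $g'(t_0)$ for all $t\ne t_0$. This quotient is symmetric in $t$ and $t_0$, so $g'$ cannot take both signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vertical}]
We use two standard facts. First, a locally Lipschitz critical point of a $C^3$ integrand with $F_{pp}>0$ is of class $C^2$, by the De Giorgi--Nash and Schauder estimates \cite{GT}. This applies to $u$, since vertical perturbations are allowed. Second, by the Harnack inequality \cite[Theorem 8.20]{GT}, a nonnegative weak solution of a linear, locally uniformly elliptic equation in divergence form with locally bounded coefficients is either positive or identically zero in a connected open set.

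Let $Q$ be the bilinear form of the second variation at $u$. Fix $\varphi\in C_c^\infty(\Omega)$, $\sigma\in\R$ and $\eps>0$, and apply Lemma~\ref{far} with $B_{\rho/2}$ containing the support of $\varphi$. Let $U_t:=\max\{u,v_{te_n}\}$. By \eqref{lattice}, \eqref{cheap} and stability, $\EN_R(U_t)\le\EN_R(u)+\eps t^2+o(t^2)$. Using stability once more,
$$\EN_R(U_t+t\sigma\varphi)-\EN_R(U_t)\ge-\eps t^2-o(t^2).$$
Near the support of $\varphi$ we have $U_t=u+tg_t^+$, where $g_t:=(u(\cdot+te_n)-u)/t$ tends to $\partial_nu$ in $C^1$. So $g_t^+$ is bounded in $C^{0,1}$ and tends to $(\partial_nu)^+$ in $H^1$. As $u$ is a critical point, Taylor's formula gives
$$\sigma\,Q\big((\partial_nu)^+,\varphi\big)+\tfrac12\sigma^2\,Q(\varphi,\varphi)\ge-\eps .$$
Since $\eps$ and $\sigma$ are arbitrary, $Q((\partial_nu)^+,\varphi)=0$. Thus $(\partial_nu)^+$ is a nonnegative weak solution of the linearized equation, and it is either positive or identically zero.
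\end{proof}

\section{Proofs of some remarks}\label{s:remarks}

\begin{proof}[Proof of Remark \ref{r:reading}]
Take $n=4$, $k=2$, $\Omega=\{x_1>0\}$ and
$$F=|p|^2+\frac{p_4^4}{x_1},\qquad u=\big((x_1+1)^2+x_2^2+x_3^2\big)^{-1/2}.$$
Then $F$ is smooth and uniformly convex, and the inequality in \eqref{H2} holds for $|q|\le|p_4|/2$. The function $u$ is harmonic, $F_{pp}(\nabla u,u,x_1)=2I$, and $\int_{\Omega\cap B_R}|\nabla u|^2\,dx\le CR$.

Let $w\in D^t_R(u)$ have finite energy. Then $\varphi:=w-u$ is Lipschitz up to $\partial\Omega$, has bounded support, and satisfies $\int_\Omega(\partial_4\varphi)^4/x_1\,dx<\infty$. The Poincar\'e inequality in $x_4$ gives $\int_\Omega\varphi^4/x_1\,dx<\infty$, so $\varphi=0$ on $\partial\Omega$. By the Dirichlet principle, $\EN_R(w)\ge\EN_R(u)$. Hence $u$ is $\{e_2,e_3,e_4\}$-stable, but it is not one-dimensional in $(x_2,x_3,x_4)$.
\end{proof}

\begin{proof}[Proof of Remark \ref{r:log}]
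Apart from the local integrability of $W$, condition \eqref{growth} enters only through \eqref{capacity}. Let $\rho$ be a power of $2$ and set $\theta_j:=(2^j\rho)^2/A(2^{j+1}\rho)$. With $\eta:=\sum_{j<m}\theta_j\eta_j\big/\sum_{j<m}\theta_j$, the integral in \eqref{capacity} is at most $\big(\sum_{j<m}\theta_j\big)^{-1}$, which tends to $0$ as $m\to\infty$.
\end{proof}

\end{document}
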